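\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kc}{K_0^{\mathrm{cyc}}}
\newcommand{\Wr}{W^{\mathrm{rat}}}
\newcommand{\fp}{\mathfrak{p}}
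\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pow}[1]{[\![#1]\!]}

\begin{document}

\begin{center}
{\LARGE Almkvist's theorem with coefficients\\[4pt] over non-commutative rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dotto, Krause, Nikolaus and Patchkoria construct a characteristic element
$\chi\colon \Kc(R;M)\to W(R;M)$ for every ring $R$ and bimodule $M$, and for
$M=R$ they show that it is an isomorphism after completion. We prove that $\chi$
is injective when $R$ is a $\Q$-algebra which is finite over its centre and $M$
is a summand of a sum of copies of $R$. Over such a ring, a tuple of matrices is
therefore determined up to extensions by the traces of its words. For finite
algebras over arbitrary commutative Noetherian rings the kernel is torsion, with
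no torsion at the invertible primes. For every prime $p$ we construct a finite
$\F_p$-algebra for which the kernel is non-zero.
\end{abstract}

\section*{Introduction}

In this paper we ask how much of an endomorphism is remembered by its
characteristic polynomial. Let $R$ be a ring and $M$ an $R$-bimodule. The cyclic
$K$-group $\Kc(R;M)$ is generated by the maps $f\colon P\to P\otimes_RM$, with
$P$ a finitely generated projective right $R$-module. The relations are
additivity in extensions and $[P,0]=0$. Dotto, Krause, Nikolaus and Patchkoria
\cite{DKNP} define a group $W(R;M)$ of Witt vectors with coefficients, and their
characteristic element is a homomorphism
\begin{equation}\label{eq:chi}
\chi\colon \Kc(R;M)\longrightarrow W(R;M).
\end{equation}
For $M=R$, which is dropped from the notation, they show that $\chi$ identifies
$W(R)$ with a completion of $\Kc(R)$. This does not say what is lost by
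completing. Two earlier results bear on that question.
\begin{itemize}
\item If $R$ is commutative and $M=R$, then $\chi[P,f]=\det(1-ft)$, and
\eqref{eq:chi} is injective by a theorem of Almkvist \cite{Alm}.
\item If $M=R=\Z\langle f,s,g\mid fs^ig=0,\ i\geq0\rangle$, then \eqref{eq:chi}
is not injective. Sheiham \cite{She1} shows that even the map
$\Kc(R)\to K_1(R\pow t)$, through which $\chi$ factors, has a kernel.
\end{itemize}

We extend Almkvist's theorem to non-commutative rings and to coefficients at the
same time. Call $M$ \emph{centrally projective} if it is a direct summand of a
direct sum of copies of the bimodule $R$. The basic example is $M=R^n$, where $f$
is an $n$-tuple of endomorphisms of $P$ which need not commute. An algebra is
called \emph{finite} if it is finitely generated as a module.

\begin{thma}
Let $R$ be a $\Q$-algebra which is finite over its centre, and let $M$ be
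centrally projective. Then $\chi\colon\Kc(R;M)\to W(R;M)$ is injective. In
particular, two $n$-tuples $(X_i)$ and $(X'_i)$ of square matrices over $R$ have
the same class in $\Kc(R;R^n)$ if and only if
\[
\tr(X_{i_1}\cdots X_{i_m})=\tr(X'_{i_1}\cdots X'_{i_m})\quad\text{in }R/[R,R]
\]
for all $m\geq1$ and all $i_1,\dots,i_m$.
\end{thma}

The centre is not assumed to be Noetherian, reduced or regular, and $R$ need not
be flat over it. Theorem A is deduced from an integral statement. Let $R$ be a
finite algebra over a commutative Noetherian ring $k$. We call a prime number
$\ell$ \emph{good} if the following holds for every prime ideal $\fp\subset k$
containing $\ell$: the residue field $\kappa(\fp)$ is perfect, and the base
change of $R$ to the henselisation $k_\fp^h$ is a finite product of matrix rings
over commutative rings. A prime which is invertible in $k$ is vacuously good.

\begin{thmb}
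Let $R$ be a finite algebra over a commutative Noetherian ring $k$, and let $M$
be centrally projective. Then the kernel of $\chi\colon\Kc(R;M)\to W(R;M)$ is a
torsion group, and it has no $\ell$-torsion for any good prime $\ell$.
\end{thmb}

Thus the kernel is $p$-primary if $k$ is an $\F_p$-algebra. For the group ring
$\Z[G]$ of a finite group it has torsion at most at the primes dividing $|G|$. It
vanishes for every commutative Noetherian ring all of whose residue fields are
perfect. One cannot remove the torsion from Theorem B, even when $k$ is a prime
field and $M=R$.

\begin{thmc}
For every prime $p$ there is an $\F_p$-algebra $R$ of dimension $4p^2+2$ and a
class of order $p$ in $\Kc(R)$ which vanishes in $K_1(R\pow t)$, and hence in
$W(R)$.
\end{thmc}

Example~\ref{ex:weyl} shows that the finiteness over the centre and the
hypothesis on $M$ cannot be dropped from Theorem A either. We do not determine
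the torsion at the remaining primes. In particular we leave open whether it can
occur for $M=R^n$, $n\geq2$, over a commutative ring with imperfect residue
fields.

The proof of Theorem B consists of two d\'evissage arguments. The first runs over
the ideals of $R$ and treats a single endomorphism, up to torsion
(\S\ref{sec:one}). For the second we regard two tuples with the same
characteristic element as two representations of a finite $k$-algebra $B$. Their
difference acts on the relative $K_1$-groups of $B\otimes I$ for all radical
algebras $I$, and there is a smallest quotient of $B$ through which this action
factors. If that quotient is non-zero, a transfer argument shows that it stays
non-zero over a henselian local ring (\S\ref{sec:null}). There the first
d\'evissage and Azumaya's form of the Wedderburn principal theorem force it to
vanish (\S\ref{sec:rigid}).

\subsection*{Relation to other work}

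When $R$ is a field, Theorem A is the Brauer--Nesbitt theorem for a free algebra.
When $M=R$ is commutative, it is contained in Almkvist's theorem. To our
knowledge it is new both for $M=R$ over non-commutative rings of this generality
and for $M=R^n$, $n\geq2$, over general commutative $\Q$-algebras. Related
questions on commutators in free skew fields are studied by Klep and
Vol\v{c}i\v{c} \cite{KV}. For the topological meaning of $W(R;M)$ and $\chi$, in
terms of $\pi_0\mathrm{TR}$ and the trace map, see \cite{DKNP2,CLMPZ}.

We use that $\Kc(R;M)$ is the reduced $K_1$-group of a localised tensor algebra.
For $M=R$ this is due to Ranicki \cite{Ran}, and related results appear in
\cite{Bet,RS}. The general case is announced in \cite[\S2.4]{DKNP} as a
consequence of work of Krause and Nikolaus, together with the trace property of
rational Witt vectors. For the trace property of $\Kc$ see also \cite{ACMPS}. We
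claim no novelty for these statements, but give short direct proofs in
\S\ref{sec:cyc}. The colimit used there is modelled on a fixed point construction
from the theory of coalgebras \cite{Urb}.

The example in Theorem C rests on the Artin--Schreier map $\lambda\mapsto
\lambda^p-\lambda$. It was suggested by the role of Frobenius coinvariants in the
computations of $SK_1$ of $p$-adic group rings by Oliver \cite{Oli} and
Chinburg--Pappas--Taylor \cite{CPT}, and by the related results on modular group
algebras in \cite{GJJ}.

\section{Cyclic $K$-theory and rational series}\label{sec:cyc}

In this section we describe $\Kc(R;M)$ first by matrices and then as a relative
$K_1$-group. The first description makes localisation transparent, and the second
gives access to Gaussian elimination.

\subsection{Preliminaries: matrices with coefficients}

We use two standard facts about $K_1$ of a ring $C$.
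\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $a,b$ are rectangular matrices and $1-ab$ is invertible, then
so is $1-ba$, and $[1-ab]=[1-ba]$.
\item\label{K2} If $\fa\subseteq\rad C$ is an ideal, then by Gaussian elimination
the group $1+\Mat_d(\fa)$ is generated by the matrices $1+xe_{ij}$ with
$x\in\fa$ and $1\leq i,j\leq d$. So it has the same image in $K_1(C)$ as
$1+\fa$.
\end{enumerate}

Let $T=\bigoplus_{m\geq0}M^{\otimes_Rm}$ be the tensor algebra and $\widehat T$
its completion. A square matrix $X$ with entries in $M$ defines a class
$[X]\in\Kc(R;M)$. We need the following results from
\cite[\S\S1.1, 1.2, 1.4, 2.4]{DKNP}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W(R;M)$ is the group of series in $\widehat T$ with constant
term $1$, modulo the closed subgroup generated by the commutators and the
elements $(1-rm)(1-mr)^{-1}$ with $r\in R$, $m\in M$. If $u$ is such a series and
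$[1-X]=[u]$ in $K_1(\widehat T)$, then $\chi[X]$ is the class of $u$.
\item\label{W2} The $m$-th ghost component of $\chi[X]$ is
$\tr(X^m)\in M^{\otimes_Rm}/[R,M^{\otimes_Rm}]$. A Witt vector is determined by
its ghost components if $R$ is a $\Q$-algebra, or if $R$ is a free ring and $M$ a
free bimodule.
\item\label{W3} For an $R$-$S$-bimodule $M$ and an $S$-$R$-bimodule $N$ there is
an isomorphism $W(R;M\otimes_SN)\cong W(S;N\otimes_RM)$ taking $\chi[YZ]$ to
$\chi[ZY]$, for matrices $Y$ over $M$ and $Z$ over $N$.
\end{enumerate}
The generating relations in \ref{W1} hold in $K_1$, by \ref{K1}. Hence
\begin{equation}\label{eq:formal}
\chi[X]=\chi[X']\quad\Longrightarrow\quad
[1-X]=[1-X']\ \text{ in }K_1(T/T_{\geq N})\text{ for all }N.
\end{equation}

\begin{lemma}\label{lem:pres}
The group $\Kc(R;M)$ is presented by the generators $[X]$, for square matrices
$X$ over $M$, and the relations
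\[
\begin{bmatrix}X_1&X_2\\0&X_3\end{bmatrix}=[X_1]+[X_3],\qquad [aY]=[Ya],
\]
where $a$ and $Y$ are rectangular matrices over $R$ and $M$ respectively.
\end{lemma}

\begin{proof}
The second relation holds in $\Kc(R;M)$ because
$\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ conjugates
$\left(\begin{smallmatrix}Ya&Y\\0&0\end{smallmatrix}\right)$ into
$\left(\begin{smallmatrix}0&Y\\0&aY\end{smallmatrix}\right)$. Conversely, given
$(P,f)$, choose $i\colon P\to R^d$ and $q\colon R^d\to P$ with $qi=\id$, and take
the matrix $ifq$. For another choice $(i',q')$, the second relation with $a=i'q$
and $Y=ifq'$ gives $[ifq]=[i'fq']$. This assignment is additive in extensions by
the first relation. The two relations together show that zero matrices have class
zero, so we obtain an inverse homomorphism.
\end{proof}

\begin{lemma}\label{lem:loc}
The functor $\Kc(-;-)$ preserves filtered colimits. Let $c\in R$ be central, and
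let $\sigma_c$ be the endomorphism $[X]\mapsto[cX]$ of $\Kc(R;R^n)$. A class
which vanishes over $R[1/c]$ is killed by a power of $\sigma_c$.
\end{lemma}

\begin{proof}
The first claim is clear from Lemma~\ref{lem:pres}. It shows that the colimit
along $\sigma_c$ is $\Kc(R;R[1/c]^n)$. This group has the same presentation as
$\Kc(R[1/c];R[1/c]^n)$, since denominators can be moved from $a$ to $Y$.
\end{proof}

\begin{lemma}\label{lem:trace}
The rule $[YZ]\mapsto[ZY]$ is an isomorphism
$\Kc(R;M\otimes_SN)\cong\Kc(S;N\otimes_RM)$.
\end{lemma}

\begin{proof}
A matrix over $M\otimes_SN$ is an element of a tensor product
$M^d\otimes_SN^e$. It can therefore be written as $YZ$, uniquely up to the
equivalence relation generated by $(Ya,Z)\sim(Y,aZ)$ for matrices $a$ over $S$.
As $[ZYa]=[aZY]$, the rule is well defined on square matrices. It sends both
$a(YZ)$ and $(YZ)a$ to $[ZaY]$, for $a$ over $R$. A block triangular matrix can
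be factored with $Y$ block diagonal and $Z$ block triangular, so the first
relation is respected as well. The inverse is given by symmetry.
\end{proof}

\subsection{The comparison with $K_1$}

Let $\varepsilon\colon T\to R$ be the augmentation, and let $L=L(R;M)$ be the
Cohn localisation of $T$ at the square matrices with invertible augmentation. By
Higman linearisation it suffices to invert the matrices $1-X$ with $X$ over $M$.
The kernel $L_{>0}$ of $L\to R$ lies in the Jacobson radical
\cite[Lemma 3.1]{She1}.

Fix $r\geq1$. A \emph{system} is a triple $(f,X,g)$ with
$f\in\Mat_{r\times d}(R)$, $X\in\Mat_d(M)$ and $g\in\Mat_{d\times r}(M)$, for
some $d$. Its \emph{value} is $f(1-X)^{-1}g$. We consider the equivalence
relation generated by $(f,X,g)\sim(f',X',g')$ whenever there is a matrix $a$ over
$R$ with
\begin{equation}\label{eq:mor}
aX=X'a,\qquad ag=g',\qquad f=f'a.
\end{equation}

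\begin{lemma}\label{lem:sys}
Taking values is a bijection from the equivalence classes of systems to
$\Mat_r(L_{>0})$.
\end{lemma}

\begin{proof}
For a left $R$-module $P$ put $\Phi(P)=M\otimes_R(R^r\oplus P)$. Let
$\mathcal C$ be the category of finitely generated free left modules $P$ equipped
with a linear map $\gamma\colon P\to\Phi(P)$. If $e$ is a column of basis vectors
of $P$, then $\gamma(e)=g+X\otimes e$ with $X$ and $g$ as above. A system is thus
an object of $\mathcal C$ with a basis and an element $fe\in P^r$, and
\eqref{eq:mor} says that $e'\mapsto ae$ is a morphism taking $f'e'$ to $fe$. The
set of equivalence classes is therefore $\colim_{\mathcal C}P^r$.

The category $\mathcal C$ has finite coproducts, so it is sifted. Colimits of
modules over $\mathcal C$ are thus computed on underlying sets, and they commute
with finite products and with $\Phi$. Put $H=\colim_{\mathcal C}P$, with its map
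$\gamma\colon H\to\Phi(H)$. We have to show that the map
$v\colon H\to(L_{>0})^r$ given by $e\mapsto(1-X)^{-1}g$ is bijective.

We claim that for each $Y\in\Mat_m(M)$ the map
\begin{equation}\label{eq:solve}
H^m\longrightarrow\Phi(H)^m,\qquad y\longmapsto\gamma(y)-Y\otimes y
\end{equation}
is bijective. Given $P\in\mathcal C$ and $w\in\Phi(P)^m$, form
$P_w=P\oplus R^m$, with new basis vectors $e'$ and $\gamma(e')=w+Y\otimes e'$.
Send $w$ to the image of $e'$ in $H^m$. This is compatible with morphisms in
$\mathcal C$, and so defines a right inverse of \eqref{eq:solve}. If
$w=\gamma(y)-Y\otimes y$ with $y\in P^m$, then $e'\mapsto y$ extends the identity
of $P$ to a morphism $P_w\to P$. So it is also a left inverse.

For $Y=0$ we find that $\gamma$ is an isomorphism. Its inverse makes
$R^r\oplus H$ a left $T$-module. By the claim, $1-Y$ acts bijectively on $H^m$,
and it acts as the identity on $(R^r\oplus H)^m/H^m$. Hence the $T$-action
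extends to $L$. Let $s\colon L^r\to R^r\oplus H$ be the $L$-linear map extending
the inclusion of $R^r$. It is surjective, because $(1-X)e=s(g)$ for every object
of $\mathcal C$. The map $\id\oplus v\colon R^r\oplus H\to L^r$ is $T$-linear,
because $v(e)=g+Xv(e)$. It is then $L$-linear, since $T\to L$ is a ring
epimorphism. So it is a left inverse of $s$, and both maps are bijective.
\end{proof}

\begin{prop}\label{prop:K1}
The map $[X]\mapsto[1-X]$ is an isomorphism from $\Kc(R;M)$ to
$\widetilde K_1(L)=\ker(K_1(L)\to K_1(R))$.
\end{prop}

\begin{proof}
The map is well defined by Lemma~\ref{lem:pres} and \ref{K1}. Write
$U\in1+\Mat_r(L_{>0})$ as $U=1-f(1-X)^{-1}g$, and put
\[
\psi(U)=[X+gf]-[X].
\]
In the situation of \eqref{eq:mor}, the matrix
$\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ conjugates
\[
\begin{pmatrix}X+gf&gf'\\0&X'\end{pmatrix}\quad\text{into}\quad
\begin{pmatrix}X&gf'\\0&X'+g'f'\end{pmatrix}.
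\]
So $\psi$ is well defined by Lemma~\ref{lem:sys}. A product $U_1U_2$ is given by
the system
\[
f=\begin{pmatrix}f_1&f_2\end{pmatrix},\qquad
X=\begin{pmatrix}X_1&-g_1f_2\\0&X_2\end{pmatrix},\qquad
g=\begin{pmatrix}g_1\\g_2\end{pmatrix}.
\]
Here $X+gf$ is lower triangular with diagonal blocks $X_i+g_if_i$, so $\psi$ is a
homomorphism. It is unchanged by stabilisation and by conjugation with
$\GL_r(R)$, as these do not affect $X$ or $gf$. Since $L\to R$ is split, $\psi$
extends to a homomorphism on $\GL(L)$ which is trivial on $\GL(R)$, and hence it
descends to $K_1(L)$. The system $(1,0,Y)$ gives $\psi(1-Y)=[Y]$. Finally
$[U]=[1-X-gf]-[1-X]$ by \ref{K1}, so $\psi$ is the required inverse.
\end{proof}

By Sheiham's theorem \cite[Theorem B]{She2}, in the form given in
\cite[\S2.4]{DKNP}, the group $\widetilde K_1(L)$ is the group $\Wr(R;M)$ of
rational Witt vectors. So Lemma~\ref{lem:trace} gives the trace property of
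$\Wr$, and Theorems A, B and C can be read as statements about the map
$\Wr(R;M)\to W(R;M)$.

\subsection{Radical algebras}

From now on $k$ is a commutative ring and $\otimes$ means $\otimes_k$.

\begin{defn}
A \emph{radical algebra} is a non-unital $k$-algebra $I$ such that $1+I$ is a
group inside $I^+=k\oplus I$. For a finite $k$-algebra $B$ we put
\[
K(B,I)=\ker\bigl(K_1(B\otimes I^+)\xrightarrow{\ \varepsilon\ }K_1(B)\bigr).
\]
For an ideal $J\subseteq B$ we write $JI$ for the image of $J\otimes I$ in
$B\otimes I$. The classes $[1-b\otimes\lambda]$, with $b\in B$ and
$\lambda\in I$, are called \emph{pure}.
\end{defn}

The ideal $U_n=L(k;k^n)_{>0}$ is the free radical algebra on the basis
$x_1,\dots,x_n$ of $k^n$. In particular $U_1=tA$, where
\[
A=(1+tk[t])^{-1}k[t].
\]
The ring $A$ is flat over $k$. For every $k$-module $E$ the map
$E\otimes A\to E\pow t$ is injective, since $1+tk[t]$ acts invertibly on
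$E\pow t$.

\begin{lemma}\label{lem:rad}
Let $B$ be a finite $k$-algebra, $J\subseteq B$ an ideal and $I$ a radical
algebra.
\begin{enumerate}[label=(\arabic*)]
\item $B\otimes I\subseteq\rad(B\otimes I^+)$, and $1+B\otimes I\to K(B,I)$ is
surjective.
\item $K(B,I)\to K(B/J,I)$ is surjective, and its kernel is the image of $1+JI$.
\item $[X]\mapsto[1-X]$ is an isomorphism $\Kc(B;B^n)\cong K(B,U_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A simple $B\otimes I^+$-module $V$ is finitely generated over $I^+$. By
Nakayama's lemma the submodule $IV$ is proper, and hence zero. Surjectivity
follows from \ref{K2}, as $\varepsilon$ is split.

(2) Surjectivity follows from (1). Suppose that $u\in1+B\otimes I$ has trivial
class modulo $J$. Its reduction is stably a product of elementary matrices, which
we lift to such a product $E$ over $B\otimes I^+$. Replacing $E$ by
$E\varepsilon(E)^{-1}$ we can assume $\varepsilon(E)=1$. Then $uE^{-1}-1$ has
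entries in $JI$, and \ref{K2} applies.

(3) By Proposition~\ref{prop:K1} it suffices to identify $B\otimes L(k;k^n)$ with
$L(B;B^n)$. If the entries of an invertible matrix commute with $B$, then so do
the entries of its inverse. Thus $B\otimes L(k;k^n)$ is the Cohn localisation of
$B\langle x_1,\dots,x_n\rangle$ at the matrices $1-X$ with $X$ over $k^n$. By (1),
all matrices with invertible augmentation are already invertible over it.
\end{proof}

We write $B_{k'}=k'\otimes B$ for a commutative $k$-algebra $k'$. If $k'$ is free
of finite rank $r$, the regular representation $k'\to\Mat_r(k)$ induces a
\emph{transfer}
\[
K_1(k'\otimes C)\longrightarrow K_1(C).
\]
It is natural in the $k$-algebra $C$ and compatible with Morita invariance, and
its composite with base change is multiplication by $r$ on $K_1(C)$.

For a prime $\fp\subset k$, every finite field extension $\kappa'$ of
$\kappa(\fp)$ has the form $k'\otimes\kappa(\fp)$ for such a $k'$. Indeed, one
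adjoins one generator at a time, scaled so that its minimal polynomial lifts to a
monic polynomial. We call $k'$ a \emph{free lift} of $\kappa'$. If $k$ is
henselian local with maximal ideal $\fp$, then $k'$ is henselian local with
residue field $\kappa'$.

\section{The kernel of the characteristic element}

In this section we prove Theorems A and B. Until the proof of Theorem A, the ring
$k$ is Noetherian and $R$ is a finite $k$-algebra.

\subsection{A single endomorphism}\label{sec:one}

We call a class in $K(R,tA)\cong\Kc(R)$ \emph{formally trivial} if it vanishes in
$K_1(R[t]/t^N)$ for all $N$.

\begin{lemma}\label{lem:exp}
Let $C$ be a finite-dimensional algebra over a field of characteristic zero. If
$j\in\rad C\cap[C,C]$ and $j^2=0$, then $[j]=0$ in $\Kc(C)$.
\end{lemma}

\begin{proof}
Put $\fr=\rad C$. By the Wedderburn principal theorem $C=S\oplus\fr$ for a
subalgebra $S$. So $[C,C]=[S,S]\oplus[C,\fr]$, and $j\in[C,\fr]$.

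The ideal $\fa=\fr[t]$ is a nilpotent Lie algebra over $\Q$, so the commutator
subgroup of $1+\fa=\exp\fa$ is $\exp[\fa,\fa]$. By the Baker--Campbell--Hausdorff
formula, $x\mapsto[\exp x]$ is therefore an additive map $\fa\to K_1(C[t])$. Let
$a\in C$, $b\in\fa$ and $\varphi(z)=(e^z-1)/z$. By \ref{K1},
\[
[\exp(ab)]=[1+a\cdot b\varphi(ab)]=[1+b\varphi(ab)\cdot a]=[\exp(ba)].
\]
Thus $[1-jt]=[\exp(-jt)]=0$ in $K_1(C[t])$, and Proposition~\ref{prop:K1} gives
the claim.
\end{proof}

\begin{prop}\label{prop:one}
Every formally trivial class in $K(R,tA)$ is torsion. It is zero if $R$ is a
finite product of matrix rings over commutative rings.
\end{prop}

\begin{proof}
For $R=\Mat_d(C)$ with $C$ commutative, the determinant identifies $K(R,tA)$ with
$1+C\otimes tA\subseteq C\pow t$, by \ref{K2}. This gives the second claim.

For the first claim we can assume, by Noetherian induction, that $R\neq0$ and
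that the claim holds for all proper quotients of $R$. Let $J'\neq0$ be an ideal.
By Lemma~\ref{lem:rad}(2), every formally trivial class has a non-zero multiple
which is represented in $1+J'\otimes tA$. It therefore suffices to find one ideal
$J'\neq0$ with the following property:
\begin{itemize}
\item[$(*)$] if $u\in1+J'\otimes tA$ and $[u]$ is formally trivial, then $[u]$ is
torsion.
\end{itemize}

Let $\fp$ be a minimal prime of the support of the $k$-module $R$, and put
$\kappa=\kappa(\fp)$. Then $R_\fp$ is non-zero and of finite length. Choose a
minimal non-zero two-sided ideal $\fj\subseteq R_\fp$. By Nakayama's lemma
$\fp\fj=0$. Choose $s\in k\setminus\fp$ killing the kernel of $R\to R_\fp$, and
let $J$ be $s$ times the preimage of $\fj$ in $R$. Then $J$ embeds in $\fj$ and
spans it over $\kappa$. In particular $cJ\neq0$ for all $c\in k\setminus\fp$, and
we will take $J'$ of this form.

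If $\fj\subseteq\rad R_\fp$, then $\fj^2=0$ by minimality, and so $J^2=0$.
Otherwise $\fj$ maps isomorphically onto a simple factor of $R_\fp/\rad R_\fp$.
It then has a unit element, and so it is a direct factor of the ring $R_\fp$.

\smallskip
\emph{Case 1: $\fj^2=0$ and $\kappa$ has characteristic $p>0$.} The group
$1+J\otimes tA$ has exponent $p$, so $J'=J$ satisfies $(*)$.

\smallskip
\emph{Case 2: $\fj^2=0$ and $\kappa$ has characteristic zero.} Let $j_1,\dots,j_m$
generate the $k$-module $J_1=J\cap[R_\fp,R_\fp]$. The ring $R_\fp$ is finite over
an Artinian local $\Q$-algebra, and hence over a coefficient field of that
algebra. By Lemma~\ref{lem:exp} each $[j_i]$ vanishes in $\Kc(R_\fp)$. By
Lemma~\ref{lem:loc} there is $c\in k\setminus\fp$ with $[cj_i]=0$ in $\Kc(R)$ for
all $i$. Substituting $\lambda\in tA$ for $t$ gives $[1-cj_i\otimes\lambda]=0$ in
$K(R,tA)$. As $J^2=0$, it follows that
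\begin{equation}\label{eq:J1}
[1-cy]=0\qquad\text{for all }y\in J_1\otimes tA.
\end{equation}

Put $J'=cJ$. Let $u=1-cy$ be formally trivial, where $y\in J\otimes tA$ has the
expansion $\sum_{i\geq1}y_it^i$. The formula $U\mapsto\tr(U^{-1}t\partial_tU)$
defines a homomorphism $K_1(R[t]/t^N)\to(R/[R,R])[t]/t^N$. It sends $u$ to
$-\sum_i icy_it^i$, so $icy_i\in[R,R]$ for all $i\geq1$. As $ic$ is invertible in
$k_\fp$, every $y_i$ lies in $J_1$. Since $(J/J_1)\otimes A$ embeds in
$(J/J_1)\pow t$, we get $y\in J_1\otimes tA$. Now $[u]=0$ by \eqref{eq:J1}.

\smallskip
\emph{Case 3: $\fj$ is a simple direct factor of $R_\fp$.} Over an algebraic
closure of $\kappa$, the algebra $\fj$ becomes an Azumaya algebra of constant rank
over an Artinian ring with algebraically closed residue fields, and so a matrix
algebra. Hence there is a finite extension $\kappa'/\kappa$ with
$\kappa'\otimes_\kappa\fj\cong\Mat_d(C)$ for a commutative finite
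$\kappa$-algebra $C$. Let $k'$ be a free lift of $\kappa'$. We obtain a ring map
$\pi\colon R_{k'}\to\Mat_d(C)$ which is injective on the ideal $k'\otimes J$, and
we identify this ideal with its image.

Choose a finite $k$-subalgebra $C_0\subseteq C$ which spans $C$ over $\kappa$.
Both $k'\otimes J$ and $\Mat_d(C_0)$ are finitely generated $k$-modules spanning
$\Mat_d(C)$. So there are $c_1,c\in k\setminus\fp$ with
\[
c(k'\otimes J)\subseteq\Mat_d(c_1^2C_0)\subseteq\Mat_d(c_1C_0)\subseteq
k'\otimes J.
\]
Put $J'=cJ$ and $\fa=c_1^2C_0\otimes tA$. For $x=c_1^2y\in\fa$ we have
$xe_{ij}=(c_1e_{i1})(c_1ye_{1j})$, with both factors in $R_{k'}\otimes A$. By
\ref{K1},
\[
[1+xe_{ij}]=[1+\delta_{ij}xe_{11}]\qquad\text{in }K_1(R_{k'}\otimes A).
\]
By \ref{K2} it follows that $[u]=[1+(\det u-1)e_{11}]$ for all
$u\in1+\Mat_d(\fa)$, since both sides are homomorphisms in $u$.

Now let $u\in1+J'\otimes tA$ be formally trivial. Its base change lies in
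$1+\Mat_d(\fa)$. Applying $\det\circ\,\pi$ modulo the powers of $t$ shows that
$\det u=1$ in $C\pow t$, and therefore in $C_0\otimes A$. So $[u]$ vanishes over
$k'$. By the transfer, $[u]$ is killed by the rank of $k'$.
\end{proof}

\subsection{Null ideals and descent}\label{sec:null}

Let $B$ be a finite $k$-algebra, and let $\rho,\rho'\colon B\to\Mat_d(R)$ be maps
of $k$-algebras. By Morita invariance they induce maps $K(B,I)\to K(R,I)$. Fix a
subring $\Gamma\subseteq\Q$, and consider
\[
\delta=\rho_*-\rho'_*\colon K(B,I)\longrightarrow K(R,I)\otimes_\Z\Gamma.
\]
This is natural in the radical algebra $I$.

\begin{defn}
An ideal $J\subseteq B$ is \emph{null} if $\delta$ vanishes on $1+JI$ for every
radical algebra $I$. Sums of null ideals are null, because
$1+x+y=(1+x)(1+(1+x)^{-1}y)$. We let $Q(k)$ be the quotient of $B$ by the largest
null ideal. For a commutative $k$-algebra $k'$ we define the quotient $Q(k')$ of
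$B_{k'}$ in the same way, after base change of $R$, $\rho$ and $\rho'$.
\end{defn}

Thus $Q(k)=0$ if and only if $\delta=0$ for all $I$. Let $b_1,\dots,b_n$ generate
$B$ as a $k$-module, and put
\begin{equation}\label{eq:univ}
\xi=\Bigl[\sum_i\rho(b_i)x_i\Bigr]-\Bigl[\sum_i\rho'(b_i)x_i\Bigr]\in\Kc(R;R^n).
\end{equation}
For $c\in k$, every element of $1+(cB)I$ is the image of
$1-\sum_i cb_i\otimes x_i$ under a map $U_n\to I$. By Lemma~\ref{lem:rad}(3),
\begin{equation}\label{eq:test}
cB\text{ is null}\iff\sigma_c\xi=0\text{ in }\Kc(R;R^n)\otimes_\Z\Gamma.
\end{equation}
The same holds after any base change, and so does the next lemma.

\begin{lemma}\label{lem:Q}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The map $\delta$ factors through $K(Q(k),I)$, and $Q(k')$ is a quotient of
$k'\otimes Q(k)$.
\item If $k'$ is a filtered colimit of $k$-algebras $k_i$ and $Q(k')=0$, then
$Q(k_i)=0$ for some $i$.
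\item If $Q(k[1/c])=0$, then $c$ is nilpotent in $Q(k)$.
\item If $k'$ is free over $k$ of finite rank invertible in $\Gamma$, and
$Q(k')=0$, then $Q(k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first half of (1) is Lemma~\ref{lem:rad}(2). A radical $k'$-algebra $I$ is
also a radical $k$-algebra, and $B_{k'}\otimes_{k'}I=B\otimes I$. On the group
$1+B\otimes I$, the map $\delta$ over $k'$ factors through the map $\delta$ over
$k$. So a null ideal of $B$ generates a null ideal of $B_{k'}$, which is the
second half. Parts (2) and (3) follow from \eqref{eq:test} and
Lemma~\ref{lem:loc}. In (4), the base change map
$K(R,I)\to K(R_{k'},k'\otimes I)$ is injective after tensoring with $\Gamma$, by
the transfer.
\end{proof}

\begin{prop}\label{prop:hensel}
Suppose that $Q(k)\neq0$, and let $\fp$ be a minimal prime of its support. Then
$Q(k_\fp^h)$ is non-zero and of finite length over $k_\fp^h$.
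\end{prop}

\begin{proof}
By Lemma~\ref{lem:Q}(1) both $Q(k_\fp)$ and $Q(k_\fp^h)$ have finite length, and
by (2) and (3) we have $Q(k_\fp)\neq0$. So we can assume that $k$ is local, with
maximal ideal $\fm=\fp$ and residue field $\kappa$, and that $Q=Q(k)$ is non-zero
and killed by $\fm^N$.

Suppose that $Q(k^h)=0$. The ring $k^h$ is the filtered colimit of the \'etale
$k$-algebras equipped with a $\kappa$-point, and each of these is standard
\'etale near that point. By Lemma~\ref{lem:Q}(1) and (2) we therefore find
\begin{itemize}
\item an algebra $k'=k[s]/(g)$ with $g$ monic,
\item a maximal ideal $\fq\subset k'$ with residue field $\kappa$, at which $k'$
is \'etale over $k$,
\item an element $c\in k'\setminus\fq$ with $Q(k'[1/c])=0$.
\end{itemize}
The local factor at $\fq$ of the Artinian ring $k'/\fm^Nk'$ is \'etale over
$k/\fm^N$ with the same residue field. Hence $k'/\fm^Nk'=k/\fm^N\times C$, where
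$C$ is finite free over $k/\fm^N$, and
\[
k'\otimes Q=Q\times(C\otimes Q).
\]
The element $c$ is a unit in the first factor, and it is nilpotent in the
quotient $Q(k')$ by Lemma~\ref{lem:Q}(3). So the first factor maps to zero in
$Q(k')$.

Let $I$ be a radical $k$-algebra, and let $\delta'$ denote the map $\delta$ over
$k'$ for the radical algebra $k'\otimes I$. Write $\tau$ for the transfers. By
their naturality, $\delta\tau=\tau\delta'$ on $K(B_{k'},k'\otimes I)$, and hence
also on its quotient $K(k'\otimes Q,k'\otimes I)$. Given $u\in1+Q\otimes I$,
consider the element $(u,1)\in1+k'\otimes Q\otimes I$. It becomes $1$ over
$Q(k')$, so $\delta'(u,1)=0$. As an automorphism of a free $Q\otimes I^+$-module
it is $u\oplus\id$, so $\tau(u,1)=[u]$. Thus $\delta[u]=0$. This holds for all
$I$ and $u$, which contradicts $Q\neq0$.
\end{proof}

\subsection{Rigidity}\label{sec:rigid}

We keep the notation of \S\ref{sec:null} and make the following assumption:
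\begin{itemize}
\item[(H)] $\rho_*=\rho'_*\colon K(B,I)\to K(R,I)$ for every \emph{nilpotent}
$k$-algebra $I$.
\end{itemize}
As in the proof of Lemma~\ref{lem:Q}(1), this is preserved by every base change.
Our aim is to extend the equality to all radical algebras. We use the following
theorem of Azumaya \cite[Theorem 33]{Azu}; see also \cite{BI}.
\begin{quote}
Let $B$ be a finite algebra over a henselian local ring $k$, such that $B/\rad B$
is separable over the residue field. Then $B$ contains a separable $k$-subalgebra
$S$ with $S+\rad B=B$.
\end{quote}

\begin{lemma}\label{lem:conj}
Assume (H). Let $k$ be local with residue field $\kappa$, and suppose that
$\bar R=R/\rad R$ is separable over $\kappa$. Then the restrictions of $\rho$ and
$\rho'$ to any separable $k$-subalgebra $S\subseteq B$ are conjugate under
$\GL_d(R)$.
\end{lemma}

\begin{proof}
The maps $\rho$ and $\rho'$ turn $R^d$ into right modules $V$ and $V'$ over
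$E=S^{\mathrm{op}}\otimes R$, and we have to show $V\cong V'$. A separability
idempotent of $S$ splits the action map $S\otimes V\to V$, so $V$ is projective
over $E$, and likewise $V'$. The kernel of
$E\to S^{\mathrm{op}}\otimes\bar R$ is nilpotent modulo the maximal ideal of $k$,
so it lies in $\rad E$. It therefore suffices to compare $V\otimes_R\bar R$ with
$V'\otimes_R\bar R$. By the Noether--Deuring theorem we can do so over an
algebraic closure $\bar\kappa$.

Both $S_{\bar\kappa}$ and $\bar R_{\bar\kappa}$ are products of matrix algebras.
So the modules are semisimple, and the multiplicities of the simple summands of
the first are the numbers $\rk\pi\rho(e)$. Here $e$ runs through the primitive
idempotents of $S_{\bar\kappa}$, and $\pi\colon R_{\bar\kappa}\to
\Mat_r(\bar\kappa)$ through the projections to the factors of
$\bar R_{\bar\kappa}$. Apply (H) over $\bar\kappa$ to $1-e\otimes t$, with
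$I=t\bar\kappa[t]/t^N$ for all $N$, and take determinants. We obtain
\[
(1-t)^{\rk\pi\rho(e)}=(1-t)^{\rk\pi\rho'(e)}\qquad\text{in }\bar\kappa\pow t.
\]
So the multiplicities agree.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
Assume (H). Then there is an integer $m\geq1$, divisible by no good prime, such
that $m(\rho_*-\rho'_*)$ vanishes on $K(B,I)$ for every radical algebra $I$.
\end{theorem}

\begin{proof}
We show that $Q(k)=0$ for $\Gamma=\Q$, and for $\Gamma=\Z_{(\ell)}$ with $\ell$
good. By \eqref{eq:test} we can then take $m$ to be the order of the class $\xi$
in \eqref{eq:univ}. We begin with two observations, which remain valid after base
change to any Noetherian ring.
\begin{enumerate}[label=(\alph*)]
\item The map $\rho_*-\rho'_*$ takes pure classes to torsion classes, and it
kills them if $R$ is a finite product of matrix rings over commutative rings.
Indeed, $[1-b\otimes\lambda]$ is the image of $[1-b\otimes t]$ under a map
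$tA\to I$. The class $(\rho_*-\rho'_*)[1-b\otimes t]$ is formally trivial by (H),
so Proposition~\ref{prop:one} applies.
\item If $\fr$ is a nilpotent ideal in a quotient of $B$, then $1+\fr I$ is
generated by the elements $1-b\otimes\lambda$ with $b\in\fr$. This follows from
the finite filtration by the subgroups $1+\fr^iI$.
\end{enumerate}

\emph{Step 1: $\Gamma=\Q$.} Suppose that $Q(k)\neq0$. By
Proposition~\ref{prop:hensel} we can assume that $k$ is henselian local, with
residue field $\kappa$, and that $Q=Q(k)$ is non-zero of finite length. By
Lemma~\ref{lem:Q}(1) and (4), these properties survive passage to a free lift of
a finite extension of $\kappa$. So we can also assume that $B/\rad B$ is a
product of matrix algebras over $\kappa$.

The ideal $\fr=\rad Q$ is nilpotent, and $Q/\fr$ is a product of matrix algebras
over $\kappa$. By \ref{K2} the group $K(Q/\fr,I)$ is generated by the pure classes
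$[1-e_{11}\otimes\lambda]$ of the factors, and these lift to pure classes over
$Q$. By Lemma~\ref{lem:rad}(2) and (b), the group $K(Q,I)$ is generated by pure
classes. By (a) we get $\delta=0$, a contradiction.

Thus $\xi$ is torsion. In particular a single positive integer kills
$\rho_*-\rho'_*$, for all $I$ and after all base changes.

\smallskip
\emph{Step 2: $\Gamma=\Z_{(\ell)}$ with $\ell$ good.} By Step 1 the map $\delta$
is killed by a power of $\ell$. Suppose that $Q(k)\neq0$. By
Proposition~\ref{prop:hensel} we can again assume that $k$ is henselian local and
that $Q=Q(k)$ is non-zero of finite length. Let $\kappa$ be the residue field.

We first arrange that $B/\rad B$ and $R/\rad R$ are separable over $\kappa$. This
is automatic if $\kappa$ is perfect. Otherwise the characteristic $p$ of $\kappa$
differs from $\ell$, as $\ell$ is good. The condition then holds after a finite
purely inseparable extension of $\kappa$. A free lift of this extension has
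$p$-power rank, so we can pass to it by Lemma~\ref{lem:Q}(4).

Next we show that $\delta$ vanishes on $1+\fr I$, where $\fr=\rad Q$. If $\ell$
is invertible in $k$, this group is $\ell$-divisible, because $\fr$ is nilpotent
and the binomial series $(1+x)^{1/\ell}$ has coefficients in $\Z[1/\ell]$. So
$\delta$ vanishes on it. If $\ell$ is the characteristic of $\kappa$, then $R$ is
a product of matrix rings over commutative rings, and we conclude by (a) and (b).
In both cases the preimage of $\fr$ in $B$ is null, so $\fr=0$.

Thus $Q$ is a quotient of $B/\rad B$. By Azumaya's theorem there is a separable
subalgebra $S\subseteq B$ mapping onto $Q$. Then $1+S\otimes I$ maps onto
$1+Q\otimes I$. By Lemma~\ref{lem:conj} the map $\delta$ vanishes on
$1+S\otimes I$. So $\delta=0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
The kernel of $\chi$ is a functor of $M$, so we can assume that $M$ is a direct
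sum of copies of $R$. Every class in $\Kc(R;M)$ is then fixed by the projection
to some finite subsum, so we can assume $M=R^n$. After adding zero matrices, a
class in the kernel has the form
\[
\eta=[X]-[X'],\qquad X=\sum_iX_ix_i,\quad X'=\sum_iX'_ix_i,\qquad
X_i,X'_i\in\Mat_d(R).
\]
Let $B\subseteq\Mat_d(R)\times\Mat_d(R)$ be the $k$-subalgebra generated by the
elements $\beta_i=(X_i,X'_i)$. It is finite, as $k$ is Noetherian. Let $\rho$ and
$\rho'$ be the two projections. Under Lemma~\ref{lem:rad}(3) we have
\[
\eta=(\rho_*-\rho'_*)\Bigl[1-\sum_i\beta_i\otimes x_i\Bigr].
\]
By Theorem~\ref{thm:rigid} it remains to verify (H).

Let $I$ be nilpotent. Filtering by the powers of $I$ shows that $1+B\otimes I$ is
generated by the elements $1-w\otimes\lambda$, where $\lambda\in I$ and
$w=\beta_{i_1}\cdots\beta_{i_m}$ is a word. For the empty word $\rho$ and $\rho'$
agree. For $m\geq1$ consider the matrix
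\[
Y=\sum_{j=1}^{m-1}(\beta_{i_j}\otimes1)\,e_{j,j+1}
+(\beta_{i_m}\otimes\lambda)\,e_{m,1}\in\Mat_m(B\otimes I^+).
\]
Gaussian elimination gives $[1-Y]=[1-w\otimes\lambda]$. We can write
$Y=\sum_i\beta_i\otimes N_i$ with matrices $N_i\in\Mat_m(I^+)$ which are strictly
upper triangular modulo $I$. All sufficiently long products of the $N_i$ vanish.
For large $N$, the assignment $x_i\mapsto1\otimes N_i$ therefore defines a ring
map
\[
T/T_{\geq N}\longrightarrow R\otimes\Mat_m(I^+),\qquad
\text{where }T=R\langle x_1,\dots,x_n\rangle.
\]
On $K_1$ it sends $[1-X]-[1-X']$ to $(\rho_*-\rho'_*)[1-Y]$. The former class is
zero by \eqref{eq:formal}, which proves (H).
\end{proof}

\begin{proof}[Proof of Theorem A]
As above we can assume $M=R^n$. Let $(X_i)$ and $(X_i')$ be tuples in
$\Mat_d(R)$, and write $X_w$ for the product along a non-empty word $w$. By
\ref{W2}, we have $\chi[X]=\chi[X']$ if and only if $\tr X_w=\tr X'_w$ for all
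$w$. Assume that this holds.

Choose generators $r_1=1,r_2,\dots,r_m$ of $R$ over its centre. Then $R$ is the
directed union of the subrings $R_\alpha=\sum_jk_\alpha r_j$, where $k_\alpha$
runs through the finitely generated $\Q$-subalgebras of the centre which contain
a fixed set of structure constants. Choose $R_\alpha$ containing the entries of
all $X_i$ and $X_i'$. As $k_\alpha$ is Noetherian, the $k_\alpha$-span of the
pairs $(X_w,X'_w)$ is spanned by finitely many of them. The corresponding finitely
many equalities of traces hold in $R_\beta/[R_\beta,R_\beta]$ for some
$\beta\geq\alpha$. By linearity all of them hold there, so $\chi[X]=\chi[X']$ over
$R_\beta$. Every prime is invertible in $k_\beta$, and hence good. By Theorem B we
get $[X]=[X']$ over $R_\beta$, and therefore over $R$.
\end{proof}

In \cite{DKNP}, identities between Witt vectors are proved by passing to free
rings and bimodules and comparing ghost components. Theorem B makes the same test
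available for rational Witt vectors.

\begin{cor}
If $R$ is a free ring and $M$ a free $R$-bimodule, then a class in
$\Kc(R;M)\cong\Wr(R;M)$ is determined by its ghost components.
\end{cor}

\begin{proof}
Write $M=R\otimes_\Z(E\otimes_\Z R)$ with $E$ a free abelian group. By
Lemma~\ref{lem:trace} and \ref{W3}, the map $\chi$ for $(R;M)$ is isomorphic to
the map $\chi$ for $(\Z;E\otimes_\Z R)$. The latter is injective by Theorem B,
since $E\otimes_\Z R$ is free abelian and every prime is good for $\Z$. Now apply
\ref{W2}.
\end{proof}

\section{Counterexamples}

In this section we show that none of the three hypotheses of Theorem A can be
omitted.

\subsection{A finite ring}

Fix a prime $p$, put $H=\F_p[h]/h^{p+1}$, and let
\[
D=H\langle x,y\rangle/(yx-xy-h,\ x^p,\ y^p).
\]
Modulo the first relation $x^p$ and $y^p$ are central, so $D$ is free over $H$ on
the monomials $x^iy^j$ with $0\leq i,j<p$. It acts on $H[x]/x^p$ with
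$y=h\partial_x$, which gives a ring map $D\to\Mat_p(H)$. Traces and determinants
refer to this representation. Let $C$ be a commutative $\F_p$-algebra. For
$f\in D\otimes C$, let $f_0,f_1\in C$ be the coefficients of $1$ and of
$x^{p-1}y^{p-1}$ in the reduction of $f$ modulo $h$.

\begin{lemma}\label{lem:det}
For $f\in D\otimes C$ we have $\det(1+hf)=1+h^p(f_0^p-f_1)$.
\end{lemma}

\begin{proof}
The trace of $x^iy^j$ vanishes for $i\neq j$, and
\[
\tr(x^iy^i)=h^i\,i!\sum_{m=0}^{p-1}\binom mi=h^i\,i!\binom p{i+1}.
\]
This is zero for $i<p-1$, and it is $-h^{p-1}$ for $i=p-1$. So all traces are
divisible by $h^{p-1}$, and $h\tr f=-h^pf_1$. Now expand
$\det(1+hf)=\sum_{i=0}^ph^i\tr(\Lambda^if)$. For $2\leq i<p$, Newton's identities
show that $\tr(\Lambda^if)$ is divisible by $h^{p-1}$, so these terms vanish.
Modulo $h$ the element $y$ acts as zero and $x$ acts nilpotently, so
$h^p\det f=h^pf_0^p$.
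\end{proof}

\begin{proof}[Proof of Theorem C]
Let $D_0=\{f\in D\mid f_0=f_1\}$, a hyperplane of $D$ which contains $hD$. Inside
$\Mat_2(D)$ consider
\[
\widetilde R=\begin{pmatrix}D&D\\hD&\F_p+hD\end{pmatrix},\qquad
J=\begin{pmatrix}h^2D&hD\\h^2D&hD_0\end{pmatrix}.
\]
Multiplying out, and using $h^2D\subseteq hD_0$, one sees that $\widetilde R$ is a
subring and that $J$ is a nilpotent two-sided ideal of it. Put
$R=\widetilde R/J$, which has dimension $2p^2+p^2+p^2+2$. Let $z\in R$ be the
class of $he_{22}$. Then $z^2=0$, so $[z]\in\Kc(R)$ is killed by $p$, by
Proposition~\ref{prop:K1}. For $f\in D\otimes C$ we have
\begin{equation}\label{eq:z}
hfe_{22}=(f_0-f_1)z\qquad\text{in }R\otimes C.
\end{equation}

\emph{The class $[1-zt]$ vanishes in $K_1(R\pow t)$.} Let $C=\F_p\pow t$ and
$\lambda\in tC$. In $D\otimes C$ we have
\[
(1+\lambda yx)(1+\lambda xy)^{-1}=1+hf,\qquad f=\lambda(1+\lambda xy)^{-1}.
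\]
Here $f_0=\lambda$ and $f_1=\lambda^p$. By \ref{K1} we get $[1+hfe_{11}]=0$ in
$K_1(R\pow t)$. Since $hfe_{11}=(fe_{12})(he_{21})$, another application of
\ref{K1}, together with \eqref{eq:z}, gives
\[
0=[1+hfe_{22}]=[1+(\lambda-\lambda^p)z].
\]
For $\lambda=-\sum_{i\geq0}t^{p^i}$ we have $\lambda-\lambda^p=-t$, which proves
the claim. By \ref{W1} it follows that $\chi[z]=0$.

\smallskip
\emph{The class $[z]$ is non-zero.} Let $C=\F_p(t)$. It suffices to show that
$[1-zt]\neq0$ in $K_1(R\otimes C)$. As $J$ is nilpotent, this group is the
quotient of $K_1(\widetilde R\otimes C)$ by the image of $1+J\otimes C$. The
representation $\widetilde R\to\Mat_{2p}(H)$ induces
\[
\det\colon K_1(\widetilde R\otimes C)\longrightarrow(H\otimes C)^\times.
\]
An element of $1+J\otimes C$ has upper left entry in $1+h^2D\otimes C$, and the
Schur complement of this entry lies in $1+hD_0\otimes C$. By
Lemma~\ref{lem:det}, its determinant lies in the subgroup
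\[
G=\{1+h^p(a^p-a)\mid a\in C\}.
\]
So $\det$ descends to a map $K_1(R\otimes C)\to(H\otimes C)^\times/G$. It sends
$[1-zt]$ to $1-h^pt^p$, which is congruent to $1-h^pt$ modulo $G$. A rational
function $a^p-a$ has either no pole at infinity or a pole of order divisible by
$p$, so it is never equal to $-t$. Hence $1-h^pt\notin G$.
\end{proof}

\subsection{Characteristic zero}

\begin{example}\label{ex:weyl}
Consider either of the following pairs.
\begin{enumerate}[label=(\arabic*)]
\item $M=R$ is the first Weyl algebra over $\Q$, which is Noetherian but not
finite over its centre.
\item $R=\Q[s]$, and $M$ is $R$ with the right action twisted by $s\mapsto s+1$,
which is not centrally projective.
\end{enumerate}
In (1) we have $[R,R]=R$. In (2) the commutator with $s$ acts on $M^{\otimes_Rm}$
as multiplication by $-m$. In both cases all ghost components vanish, so
$W(R;M)=0$ by \ref{W2}. On the other hand, over the skew field of fractions of
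$R$, a map $f\colon P\to P\otimes_RM$ becomes a semilinear endomorphism of a
finite-dimensional vector space. The rank of its high powers is additive in
extensions, by the Fitting decomposition. This defines a homomorphism
$\Kc(R;M)\to\Z$ which takes the value $1$ on the matrix $(1)$. So $\chi$ is not
injective, and its kernel is not even torsion.
\end{example}

\end{document}
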